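\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremintr}{Theorem}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the pair correlation of the eigenvalues of discrete tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Sarnak, the eigenvalues of almost every flat $2$-torus have Poisson pair correlation, as the Berry--Tabor conjecture predicts. We prove the same for the discrete tori $\Z/M\Z\times\Z/N\Z$, for all pairs $(M,N)$ outside a set of density zero. These graphs have no continuous parameter to average over, and their eigenvalues are not the values of a quadratic form. The result extends to grid graphs and to products of circulant graphs with non-degenerate symbols. The proof rests on a new large sieve inequality for the values of a smooth function at rational points with a given denominator.
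\end{abstract}

\section{Introduction}

The Laplace eigenvalues of a flat $2$-torus are the values of a binary quadratic form at integer points. For the square torus they have unbounded multiplicities. For a generic torus, and more generally for a generic integrable system, Berry and Tabor \cite{BT} conjectured that the eigenvalues look locally like a Poisson process once the symmetries are removed. Sarnak \cite{Sa} proved this for the pair correlation of almost every flat $2$-torus.

The discrete counterpart of a rectangular torus is the Cayley graph $T_{M,N}$ of $\Z/M\Z\times\Z/N\Z$ with generators $(\pm1,0)$, $(0,\pm1)$. Up to the two reflections, its adjacency eigenvalues are
\begin{equation}\label{spec}
\lambda(a)=f\Big(\frac{a_1}{M}\Big)+g\Big(\frac{a_2}{N}\Big),\qquad 0\le a_1\le \frac M2,\quad 0\le a_2\le\frac N2,
\end{equation}
with $f(x)=g(x)=2\cos2\pi x$. Xie, Zhao and Zhao \cite{XZZ} showed that a nonzero eigenvalue of $T_{N,N}$ has multiplicity at most $24$. So the arithmetic clustering of the flat square torus disappears in the graph, and one is led to ask whether the eigenvalues of discrete tori are as uncorrelated as random numbers. Exact coincidences are governed by vanishing sums of roots of unity. The statistical question concerns sums of four cosines of size $1/(MN)$, about which that theory gives no information.

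To state the answer, we rescale the spectrum to mean spacing one. Put
\[
D=[0,\tfrac12]^2,\qquad \mathcal N(E)=\operatorname{area}\{(x,y)\in D: f(x)+g(y)\le E\},\qquad z(a)=MN\,\mathcal N(\lambda(a)).
\]
There are about $MN/4$ indices $a$. The pair correlation on a bounded interval $I$ is
\[
\mathcal R_{M,N}(I)=\frac4{MN}\,\#\{(a,a'): a\ne a',\ z(a)-z(a')\in I\},
\]
and the Poisson prediction is the length $|I|$.

\begin{theoremintr}[Theorem \ref{main}, Poisson pair correlation for discrete tori]\label{A}
There is a set $\mathcal G\subset\mathbb N^2$ of density one such that the tori $T_{M,N}$ satisfy
\[
\lim_{(M,N)\in\mathcal G,\ M+N\to\infty}\mathcal R_{M,N}(I)=|I|
\]
for every bounded interval $I$.
\end{theoremintr}

Density one means that $\#(\mathcal G\cap[1,X]^2)\sim X^2$. The theorem describes individual graphs, and it covers the whole spectrum, including the edges and the singularity of the density of states at $0$. Some pairs must be excluded: if $M=N$, exchanging the coordinates gives $\mathcal R_{N,N}(\{0\})\ge1-o(1)$.

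The cosine plays no special role. Call a real function \emph{admissible} if it is analytic and even, has least period $1$, and has only non-degenerate critical points.

\begin{theoremintr}[Theorem \ref{main}, General symbols]\label{B}
Theorem \ref{A} holds for the numbers \eqref{spec} with any admissible $f$ and $g$. Moreover, for each $A>1$ and each bounded interval $I$,
\[
\lim_{Q\to\infty}\frac1{Q^2}\sum_{Q\le M,N\le AQ}\big|\mathcal R_{M,N}(I)-|I|\big|=0 .
\]
\end{theoremintr}

The earlier results closest to these fall into two groups. The first treats explicit quadratic spectra by homogeneous dynamics; see Eskin--Margulis--Mozes \cite{EMM}, Marklof \cite{Ma}, Lindenstrauss--Mohammadi--Wang \cite{LMW} and Kim--Marklof--Welsh \cite{KMW}. The second integrates over real parameters in the Hamiltonian; besides \cite{Sa}, see Sinai \cite{Si}, Major \cite{Mj}, VanderKam \cite{V} and Zelditch \cite{Ze}. In our setting $f$ and $g$ are fixed, and a unit change in $M$ or $N$ moves a typical eigenvalue by about $Q$ mean spacings. So the sum over $(M,N)$ is far from being a Riemann sum. To our knowledge, the pair correlation of discrete tori was not known even on average.

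The underlying counting problem concerns rational points with denominator about $Q$ at distance $Q^{-2}$ from a curve. This is the critical distance in that subject. Huang's asymptotic formula \cite{Hu} holds down to $Q^{-2+\eps}$, and Smith \cite{Sm} has recently obtained the expected lower bound at $Q^{-2}$. Both results sum over the denominators. We need an asymptotic formula for almost every single denominator, with an arbitrary weight on the level curves of a function. Write $\psi_T(y)=T\psi(Ty)$.

\begin{theoremintr}[Theorem \ref{sieve}, A large sieve inequality]\label{C}
Let $F$ be a smooth real function of two variables, let $w\in C_c^\infty(\R^2)$ be supported on regular points of $F$ (Definition \ref{reg}), and let $\psi\in C_c^\infty(\R)$. For $\Phi\in L^2(\R)$ and $\Psi=\Phi*\psi_{Q^2}$ we have
\[
\sum_{Q\le N\le AQ}\bigg|\frac1{N^2}\sum_{p\in\Z^2/N}w(p)\Psi(F(p))-\int w(p)\Psi(F(p))\,dp\bigg|\ll Q^{1-1/1000}\,\|\Phi\|_2 .
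\]
\end{theoremintr}

The key observation is that a continuous parameter appears after one differencing step. Pairs of nearby points with coprime denominators $N,N'$ form a lattice. This lattice depends essentially on one Farey fraction, the inverse of $N'$ modulo $N$ divided by $N$, and these fractions are just dense enough to be replaced by a real variable. A second differencing step then leads to lattice points near a ruled hypersurface in $\R^4$, whose curvature we compute exactly. The differencing is van der Corput's, and the passage from a sum to an integral is Gallagher's \cite{Ga}. We also use the self-improving duality of Robert--Sargos \cite{RS} and Huang \cite{Hu}.

Section 2 treats the continuous family of lattices, and Section 3 deduces Theorem \ref{C}. Section 4 contains two upper bounds for the number of close values. Theorems \ref{A} and \ref{B} are proved in Section 5. Section 6 turns to other abelian Cayley graphs and to what remains open.

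\medskip\noindent\textbf{Conventions.}
We fix $A>1$ and write $N\sim Q$ for $Q\le N\le AQ$. A \emph{bump} is a real smooth function ranging over a family with a fixed compact support and uniform bounds for each derivative. Implied constants may depend on these bounds, on $A$, on the fixed functions, and on an arbitrarily small $\eps>0$. \emph{Negligible} means smaller than every negative power of the large parameter.

\section{Lattice points near a hypersurface}

\subsection{Regular points}

An \emph{isocline} of $F$ is a curve along which the direction of $\nabla F$ is constant.

\begin{definition}\label{reg}
A point $p_0$ is regular for $F$ if $\nabla F(p_0)\neq0$ and both the level curve and the isocline through $p_0$ have nonzero curvature there.
\end{definition}

Fix a regular point $p_0$ and a sufficiently small disc $U$ around it. Exchanging the coordinates if necessary, we assume $F_y\ne0$ and put $\varphi=-F_x/F_y$. The two curvature conditions read
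\begin{equation}\label{curv}
\kappa:=\varphi_x+\varphi\varphi_y\ne0,\qquad
\varphi_{xx}\varphi_y^2-2\varphi_{xy}\varphi_x\varphi_y+\varphi_{yy}\varphi_x^2\ne0 .
\end{equation}
Consider the lines $y=mx+c$ with $(m,c)$ in a small rectangle $\mathcal L$ around the tangent line at $p_0$. Each of them touches a level curve at exactly one point near $p_0$. The abscissa $\xi(m,c)$ of this point solves $\varphi(\xi,m\xi+c)=m$. Differentiation gives $\kappa\xi_m+\varphi_y\xi=1$ and $\kappa\xi_c+\varphi_y=0$. For fixed $m$, the isocline $c\mapsto(\xi,m\xi+c)$ is an affine image of the graph of $\xi(m,\cdot)$. Hence on $\mathcal L$,
\begin{equation}\label{xi}
\xi_m-\xi\xi_c=1/\kappa\ne0,\qquad \xi_{cc}\ne0 .
\end{equation}

Let $\mathcal K\subset\R^4$ be the open set of points
\[
k=(u,p)=\big((r,mr),(x,mx+c)\big),\qquad r\ne0,\quad (m,c)\in\mathcal L .
\]
The line $p+\tau u$ has its point of contact at $\tau=\tau_0(k)=(\xi-x)/r$. For $d\in\R^4$ write $\det d=d_1d_4-d_2d_3$. Given a unit vector $d$, put
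\begin{equation}\label{defb}
b=r^2\,d\cdot\nabla\tau_0,\qquad \Delta=|\det d| .
\end{equation}
We denote by $\nabla'$ the gradient in $(r,x,c)$ for fixed $m$.

\begin{lemma}\label{geom}
Let $\mathcal K_0\subset\mathcal K$ be compact, let $\Sigma=\{k\in \mathcal K_0:b=0\}$, and let $\Sigma_m$ be the part of $\Sigma$ with a given $m$. The following hold uniformly in $d$ and $m$.
\begin{itemize}
\item[(i)] $|b|+|\nabla'b|\gg1$ on $\mathcal K_0$.
\item[(ii)] If $\Delta>0$, the part of $\Sigma_m$ on which $\nabla b$ makes an angle at most $\gamma$ with a given line has area $O(\gamma^2/\Delta^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $P=d_2-md_1$ and $E=d_4-md_3$. The derivatives of $r,x,m,c$ in the direction $d$ are $d_1$, $d_3$, $P/r$, $E-xP/r$. Therefore $b=b_0+b_1x+b_2r$, where
\[
b_0=P\xi_m-d_1\xi,\qquad b_1=d_1-P\xi_c,\qquad b_2=E\xi_c-d_3
\]
depend only on $(m,c)$.

Suppose that $b$ and $\nabla'b=(b_2,b_1,\partial_cb)$ vanish at a point. Then $b_0=b_1=0$, so $P=d_1=0$ by \eqref{xi}. Now $\partial_cb=rE\xi_{cc}$, so $E=0$, and $b_2=0$ gives $d_3=0$. Thus $d=0$, a contradiction. Compactness gives (i).

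Since $b_1E+b_2P=\det d$, we have
\begin{equation}\label{wr}
b_1\partial_cb_2-b_2\partial_cb_1=\xi_{cc}\det d .
\end{equation}
The function $b$ is affine in $(r,x)$, so its bordered Hessian in $(r,x,c)$ is the square of \eqref{wr}. The Gaussian curvature of $\Sigma_m$ in these coordinates is therefore $-\xi_{cc}^2\Delta^2/|\nabla'b|^4$.

The Gauss map of $\Sigma_m$ is injective. Indeed, suppose that $\nabla'b$ takes proportional values at $(r,x,c)$ and $(r',x',c')$. Then
\[
0=b_1(c)b_2(c')-b_2(c)b_1(c')=(\xi_c(c')-\xi_c(c))\det d ,
\]
so $c=c'$. As $(b_1,b_2)\ne0$, the two gradients are equal. By \eqref{wr}, the values of $b$ and $\partial_cb$ then determine $(r,x)$.

It follows that a cap of radius $O(\gamma)$ has a preimage of area $O(\gamma^2/\Delta^2)$. Finally, $(r,x,c)$ are linear coordinates on the hyperplane $u_2=mu_1$, so $\nabla'b$ is the image of $\nabla b$ under a bounded linear map depending only on $m$. Together with (i), this proves (ii).
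\end{proof}

\subsection{Counting in a thin slab}

Let $Y$ be large and put
\[
Z=Y^{1/120},\qquad R=Y^{1/2}/Z,\qquad \delta=ZY^{-1/3}.
\]

\begin{lemma}\label{slab}
Let $\Lambda\subset\R^4$ be a lattice of covolume $Y^{-2}$ whose dual $\Lambda^*$ has no nonzero vector shorter than $R$. Let $\omega$ be a bump on $\mathcal K$ and $\chi$ a bump on $\R$ with $\int\chi=0$. Suppose that $B=eb+O(\delta)$ in $C^\infty$ on a fixed compact neighbourhood $\mathcal K_0$ of the support of $\omega$, where $|e|\asymp1$ and $e$ has bounded derivatives. Then for $0<V\ll Y\delta$,
\[
Y^{-2}\sum_{k\in\Lambda}\omega(k)\chi(VB(k))\ll\frac1{V^2}+\frac{Y^\eps}{V_1},\qquad\text{where } V_1=\max\big(R,\ \Delta(R/Z)^{3/2}\big).
\]
\end{lemma}

\begin{proof}
For the moment let $\chi$ be any bump, and let $\mathcal D$ be the left side minus $\int\omega\chi(VB)$. By Poisson summation, $\mathcal D$ is the sum of the Fourier transform of $\omega\chi(VB)$ over $\Lambda^*\setminus\{0\}$. It is negligible if $V\le RY^{-\eps}$. For larger $V$ and $\Delta>0$ we claim that
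\begin{equation}\label{disc}
\mathcal D\ll Y^{3\eps}\,\frac{Z^3V}{R^3\Delta^2}.
\end{equation}

Cut $\omega\chi(VB)$ by a smooth partition of unity at scale $V^{-1/2}$, and choose a point $k_j$ in the support of each nonzero piece. By Lemma \ref{geom}(i), $|\nabla B(k_j)|\asymp1$. So the piece is a rescaled bump on a box with sides $V^{-1/2},V^{-1/2},V^{-1/2},V^{-1}$, whose short side is parallel to $\nabla B(k_j)$. Its Fourier transform is $O(V^{-5/2})$, and the frequencies outside the tube
\[
|\zeta|\le Y^\eps V,\qquad \dist(\zeta,\R\nabla B(k_j))\le Y^\eps V^{1/2}
\]
contribute negligibly.

Put $h=V^{1/2}+V\delta$. Then $h^2\ll Z^3V$ and $Y^\eps h\le R$. For $k\in\Sigma$, let $n(k)$ count the $\zeta\in\Lambda^*$ with $0<|\zeta|\le Y^\eps V$ and $\dist(\zeta,\R\nabla b(k))\ll Y^\eps h$. The points $k\in\Sigma$ within $O(h/V)$ of $k_j$ fill a set of measure $\asymp(h/V)^3$. For each of them, $n(k)$ bounds the number of nonzero points of $\Lambda^*$ in the $j$-th tube. A given $k$ arises from $O(V^{3/2}(h/V)^3)$ indices $j$. Up to a negligible term, we obtain
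\[
\mathcal D\ll \frac1V\int_\Sigma n\ll\frac1V\sup_m\int_{\Sigma_m}n ,
\]
where the last step uses $|\nabla'b|\gg1$.

Fix $m$ and a dyadic range $|\zeta|\asymp L$, with $R\le L\le Y^\eps V$. The set $\{s\nabla b(k):k\in\Sigma_m,\ |s|\ll L\}$ is covered by $O((L/R)^3)$ balls of radius $R$, so only $O((L/R)^3)$ vectors $\zeta$ occur. By Lemma \ref{geom}(ii), each occurs on an area $O((Y^\eps h/L)^2\Delta^{-2})$. Summing over $L$ gives \eqref{disc}.

We have shown that $\mathcal D\ll Y^{3\eps}/V_1$ whenever $V\le V_2:=Y^{-\eps}V_1$. If $\int\chi=0$, then $\int\omega\chi(VB)\ll V^{-2}$, as one sees by using $B$ as a coordinate. This proves the lemma for $V\le V_2$. If $V>V_2$, majorize $|\omega\chi(VB)|$ by $\omega_+\chi_+(V_2B)$ with nonnegative bumps. The new integral is $O(1/V_2)$, and the bound for $\mathcal D$ applies at $V_2$.
\end{proof}

\subsection{A one-parameter family of lattices}

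We use van der Corput's inequality in the following form. Fix an even bump $\beta_0$ on $\R^n$ with integral $1$, and put $\beta=\beta_0*\beta_0$. Let numbers $a_k$ be attached to finitely many points $k$, repetitions allowed, which lie within $O(\eta)$ of a bounded piece of smooth hypersurface. Then
\begin{equation}\label{vdc}
\Big|\sum_ka_k\Big|^2\ll\eta^{1-n}\sum_{k,k'}\beta\Big(\frac{k-k'}\eta\Big)a_k\overline{a_{k'}} .
\end{equation}
To see this, write $\sum a_k=\eta^{-n}\int\sum a_k\beta_0((k-z)/\eta)\,dz$. The integrand is supported on a set of measure $O(\eta)$, and Cauchy--Schwarz gives \eqref{vdc}.

For an integer $G\ge1$ and a real $Y\ge G/2$, define
\[
\Lambda(t)=\{(u,\ tu-n/G): u\in(G/Y)\Z^2,\ n\in\Z^2\}\subset\R^4 .
\]
This lattice has covolume $Y^{-2}$ and period $Y/G^2$ in $t$. For a bump $W$ supported in $\{\frac14\le|u|\le4\}\times U$, a bump $\chi$ on $\R$ and $S>0$, put
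\begin{equation}\label{Xi}
\Xi(t)=\sum_{(u,q)\in\Lambda(t)}W(u,q)\,\chi\big(S\,u\cdot\nabla F(q)\big).
\end{equation}
We write $\langle\cdot\rangle$ for the mean over a period.

\begin{proposition}\label{core}
\begin{itemize}
\item[(i)] We always have $\langle|\Xi|\rangle\ll Y^2/S$.
\item[(ii)] If $\int\chi=0$, $G\le Y^{1/2}$ and $S\le Y$, then $\langle|\Xi|\rangle\ll (Y^2/S)\,(S^{-1}+Y^{-1/80})$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $t_0$ and let $\Lambda=\Lambda(t_0)$. For $k=(u,p)$ put
\[
W_\tau(k)=W(u,p+\tau u),\qquad H(k,\tau)=u\cdot\nabla F(p+\tau u).
\]
Then $\Xi(t_0+\tau)=\sum_{k\in\Lambda}W_\tau(k)\chi(SH(k,\tau))$. We estimate $\int_0^1|\Xi(t_0+\tau)|\,d\tau$ and then average over $t_0$.

A bounded set contains $O(Y^2)$ points of $\Lambda$, so (i) is clear for bounded $S$. If $S$ is large, a nonzero term has $u$ nearly tangent to a level curve in $U$. Then $k$ lies in a fixed compact subset of $\mathcal K$, and $|\partial_\tau H|\asymp1$ on the segment $p+\tau u\in U$, because $\kappa\neq0$. Each term therefore has $L^1$ norm $O(1/S)$. This proves (i).

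In (ii) we may assume that $Y$ and $S$ are large. We proceed in three steps.

\emph{Step 1: Reductions.} After a permutation of coordinates, $\Lambda=\Gamma\times\Gamma$, where
\[
\Gamma=\{(Gv/Y,\ (\theta v-n)/G):v,n\in\Z\},\qquad\theta=t_0G^2/Y .
\]
A nonzero vector of $\Gamma$ shorter than $Y^{-1/2}/Z$ has $0<|v|<Y^{1/2}/(GZ)$ and $\|\theta v\|<GY^{-1/2}/Z$, where $\|\cdot\|$ is the distance to $\Z$. Such a vector exists for a proportion $O(Z^{-2})$ of the $t_0$. By the proof of (i) these $t_0$ are harmless, and we discard them. The dual of $\Gamma$ is a rotation of $Y\Gamma$, so $\Lambda$ now satisfies the hypothesis of Lemma \ref{slab}.

If $S\le Y^{2/5}$, Poisson summation gives $\Xi=Y^2\int W\chi(Su\cdot\nabla F)$ up to a negligible error. This is $O(Y^2/S^2)$ since $\int\chi=0$. From now on $S>Y^{2/5}$, so that $1/S\le\delta$.

\emph{Step 2: Differencing.} Apply \eqref{vdc} with $\eta=\delta$ for each $\tau$, and integrate against a nonnegative bump $\vartheta$ with $\vartheta\ge1$ on $[0,1]$. We get
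\begin{equation}\label{sq}
\int_0^1|\Xi(t_0+\tau)|^2d\tau\ll\delta^{-3}\sum_{d\in\Lambda,\ |d|\ll\delta}|I(d)|,
\end{equation}
where
\[
I(d)=\sum_{k\in\Lambda}\int\vartheta(\tau)W_\tau(k)W_\tau(k+d)\,\chi(SH(k,\tau))\,\chi(SH(k+d,\tau))\,d\tau .
\]
As above, $I(0)\ll Y^2/S$. For $d\ne0$ substitute $\sigma=SH(k,\tau)$. The solution $\tau=\tau_\sigma(k)$ equals $\tau_0(k)+O(1/S)$ in $C^\infty$, and
\[
I(d)=\frac1S\int\chi(\sigma)\sum_{k\in\Lambda}\omega(k)\,\chi\big(\sigma+S|d|B(k)\big)\,d\sigma .
\]
Here
\[
\omega(k)=\frac{\vartheta(\tau)W_\tau(k)W_\tau(k+d)}{|\partial_\tau H(k,\tau)|},\qquad B(k)=\frac{H(k+d,\tau)-H(k,\tau)}{|d|},
\]
both evaluated at $\tau=\tau_\sigma(k)$. The function $\omega$ is a bump on $\mathcal K$. Differentiating $H(k,\tau_0(k))=0$ gives $\nabla_kH=-\partial_\tau H\,\nabla\tau_0$ at $\tau_0$. Hence $B=eb+O(\delta)$, where $b$ is the function \eqref{defb} for $d/|d|$ and $e=-r^{-2}\partial_\tau H(k,\tau_0(k))$. Lemma \ref{slab}, applied to the bump $\chi(\sigma+\cdot)$, yields
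\begin{equation}\label{Id}
I(d)\ll\frac{Y^2}S\Big(\frac1{S^2|d|^2}+\frac{Y^\eps}{V_1(d)}\Big),\qquad V_1(d)=\max\Big(R,\ \frac{|\det d|}{|d|^2}\Big(\frac RZ\Big)^{3/2}\Big).
\end{equation}

\emph{Step 3: Summation over $d$.} In a reduced basis of $\Gamma$, the vector $d$ has four integer coordinates $n_i\ll\ell$, where $\ell=\delta Y^{1/2}Z$. Also $\det d=\pm j/Y$ with $j=n_1n_4-n_2n_3$. By the divisor bound, each $j$, including $j=0$, occurs $O(\ell^{2+\eps})$ times. Therefore
\[
\sum_d\frac{Y^\eps}{V_1(d)}\ll Y^{3\eps}\ell^2\Big(\frac1R+Y\delta^2\Big(\frac ZR\Big)^{3/2}\Big)=Y^{3\eps}\big(Y^{-1/6}Z^5+Y^{-1/12}Z^9\big)\ll1 .
\]
There are $O((sY^{1/2}Z)^4)$ nonzero $d$ with $|d|\le s$, so $\sum_{d\ne0}|d|^{-2}\ll Y^2Z^4\delta^2=Y^{4/3}Z^6$. By \eqref{Id}, the right side of \eqref{sq} is
\[
\ll\Big(\frac{Y^2}S\Big)^2Z^{-3}\Big(\frac SY+\frac{Y^{1/3}Z^6}S\Big)\ll\Big(\frac{Y^2}S\Big)^2Y^{-1/40}.
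\]
Cauchy--Schwarz completes the proof.
\end{proof}

\section{A large sieve inequality}

Let $w\in C_c^\infty(\R^2)$ be supported on regular points of $F$. Define
\[
\mu_N=\frac1{N^2}\sum_{p\in\Z^2/N}w(p)\,\delta_{F(p)},
\]
where $\delta_y$ is the unit mass at $y$. Let $\mu$ be the image of $w(p)\,dp$ under $F$. It has a smooth compactly supported density, which we also call $\mu$. By duality, Theorem \ref{C} is equivalent to the following statement.

\begin{theorem}\label{sieve}
For $\psi\in C_c^\infty(\R)$ and any complex numbers with $|c_N|\le1$,
\[
\Big\|\sum_{N\sim Q}c_N(\mu_N-\mu)*\psi_{Q^2}\Big\|_2\ll Q^{1-1/1000}.
\]
\end{theorem}

\begin{proof}
By linearity we may assume that $w$ and $\psi$ are real, and that $w$ is supported in a disc $U$ as in Section 2. Put $K=Q^{1/240}$ and $\chi=\psi-\psi_{1/2}$, so that $\int\chi=0$. Write
\[
\psi_{Q^2}=\psi_{T_0}+\sum_T\chi_T,\qquad T_0\asymp QK^{-1/2},
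\]
where $T$ runs over the numbers $Q^2/2^j>T_0$. By Poisson summation, $(\mu_N-\mu)*\psi_{T_0}$ is negligible. Also $\|\mu*\chi_T\|_2\ll1/T$. It therefore suffices to prove, for each $T$, that
\begin{equation}\label{goal}
\Big\|\sum_{N\sim Q}c_N\mu_N*\chi_T\Big\|_2^2\ll Q^2K^{-1/2}\log Q .
\end{equation}

\emph{Step 1: Differencing.} At a given $y\in\R$, only points within $O(1/T)=O(K/Q)$ of the curve $F=y$ contribute. Apply \eqref{vdc} with $\eta=K/Q$ and integrate over $y$. The left side of \eqref{goal} is
\begin{equation}\label{pairs}
\ll\frac T{KQ^3}\sum_{N,N'\sim Q}\bigg|\sum_{\substack{p\in\Z^2/N\\p'\in\Z^2/N'}}w(p)w(p')\,\beta\Big(\frac{Q(p-p')}K\Big)\,\tilde\chi\big(T(F(p)-F(p'))\big)\bigg| ,
\end{equation}
where $\tilde\chi(s)=\int\chi(y)\chi(y+s)\,dy$ again has integral zero. Put $X=Q^5/T$. We must show that the sum over $N,N'$ is $O(K^{1/2}X\log Q)$. The terms with $p=p'$ contribute $\ll\sum\gcd(N,N')^2\ll Q^3\le X$.

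\emph{Step 2: The lattice of pairs.} Write $N=GN_1$ and $N'=GN_2$ with $\gcd(N_1,N_2)=1$, and choose integers with $e_1N_2-e_2N_1=1$. The formulas
\[
Np=e_1v-N_1n,\qquad N'p'=e_2v-N_2n
\]
parametrize the pairs $(p,p')$ bijectively by $v,n\in\Z^2$. They give
\[
p-p'=\frac{Gv}{NN'},\qquad q:=\frac{p+p'}2=\frac{\theta v-n}G,\qquad\text{with }\ \theta=\frac12\Big(\frac{e_1}{N_1}+\frac{e_2}{N_2}\Big).
\]
For $v\neq0$ insert a dyadic partition of unity $1=\sum_Y\alpha(Gv/Y)$, with $\alpha$ supported in $\frac12\le|u|\le2$. Only $G/2\le Y\ll KQ$ occurs. Put $u=Gv/Y$. Then $(u,q)$ runs through the lattice $\Lambda(\theta Y/G^2)$.

Let $\nu=NN'/Q^2\in[1,A^2]$ and $S=TY/(\nu Q^2)\le Y$. Taylor expansion at the midpoint gives
\[
T(F(p)-F(p'))=S\,u\cdot\nabla F(q)+O(K^3/Q),\qquad w(p)w(p')=w(q)^2+O(K/Q).
\]
So the $Y$-part of the inner sum in \eqref{pairs} equals a sum $\Xi(\theta Y/G^2;\nu)$ of the form \eqref{Xi}, built from $\tilde\chi$ and the bump
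\[
W(u,q)=\alpha(u)\,\beta\Big(\frac{Yu}{\nu KQ}\Big)w(q)^2 ,
\]
plus an error. The error is $O(K^3/Q)$ times another sum \eqref{Xi}, with nonnegative bumps.

\emph{Step 3: From Farey fractions to a real variable.} Fix $G$ and $Y$. The reduced fraction $e_1/N_1$ modulo $1$ determines $(N,N')$ up to $O(1)$ choices. Distinct such fractions are $\gg G^2/Q^2$ apart, and $\theta=e_1/N_1+O(G^2/Q^2)$. Hence each interval of length $G^2/Q^2$ modulo $1$ contains $\theta$ for only $O(1)$ pairs $(N,N')$. Following Gallagher \cite{Ga}, we apply the fundamental theorem of calculus in $\theta$ and $\nu$ and obtain
\[
\sum_{\gcd(N,N')=G}|\Xi|\ll\sum_{i=0}^1\int_1^{A^2}\Big(\frac{Q^2}{G^2}\big\langle|\partial_\nu^i\Xi|\big\rangle+\frac Y{G^2}\big\langle|\partial_t\partial_\nu^i\Xi|\big\rangle\Big)d\nu .
\]
Differentiation in $\nu$ turns a sum \eqref{Xi} into a bounded combination of such sums. Differentiation in $t$ does the same with coefficients $O(1+S)$. Both preserve the condition that the bump on $\R$ has integral zero, since they replace $\tilde\chi(s)$ by itself, by $s\tilde\chi'(s)$ or by $\tilde\chi'(s)$. As $Y^2/S\asymp YX/Q^3$, Proposition \ref{core} gives
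\begin{equation}\label{samp}
\sum_{\gcd(N,N')=G}|\Xi|\ll\frac X{G^2}\cdot\frac YQ\Big(1+\frac{YS}{Q^2}\Big)\,\Theta .
\end{equation}
Here we may always take $\Theta=1$. For the main terms with $G\le Y^{1/2}$ we may take $\Theta=S^{-1}+Y^{-1/80}$.

Now sum \eqref{samp} over $G$ and $Y$, using $S\le Y\ll KQ$. The Taylor errors contribute $O(K^6X/Q)$. The range $Y\le Q$ contributes $O(X)$, and the range $Y>Q$, $G>Y^{1/2}$ contributes $O(K^3Q^{-1/2}X)$. In the remaining range, the term $Y^{-1/80}$ contributes $O(K^3Q^{-1/80}X)=O(X)$, and the term $S^{-1}$ contributes
\[
\ll X\Big(\frac QT+\frac{K^2}Q\Big)\log Q\ll K^{1/2}X\log Q .
\]
This proves \eqref{goal}.
\end{proof}

\section{Upper bounds for close values}

\subsection{Points with the same denominator}

We shall apply Theorem \ref{C} with $\Phi$ a smoothing of $\mu_M$, so we need to bound its norm. The next lemma is a case of Huang's estimate \cite{Hu}, made uniform under translations. We prove it by his method.

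\begin{lemma}\label{cone}
Let $\mathcal X\subset\R^3$ be bounded. Let $\phi$ be smooth on a neighbourhood of $\mathcal X$ of fixed radius, with bounded derivatives of all orders and $|\det\nabla^2\phi|\gg1$. Put
\[
\mathcal C=\{s(1,x,\phi(x)):x\in\mathcal X,\ s\asymp1\}\subset\R^5 .
\]
For $L\ge1$, every translate of $\Z^5/L$ has $O(L^{3+\eps})$ points within $O(L^{-2})$ of $\mathcal C$. The constant depends only on $\eps$ and on the bounds in the hypotheses.
\end{lemma}

\begin{proof}
Suppose that the bound $O(L^{3+\gamma})$ holds for all such cones. This is trivially true for $\gamma=1$. Subdividing $\mathcal X$, we may assume that $\nabla\phi$ is injective. Let $\sigma$ be a smooth nonnegative measure on a slightly larger piece of the cone, with density $\gg1$ near $\mathcal C$. Let $\mathcal C^*$ be the full cone of normal vectors over a neighbourhood of the support of $\sigma$. Up to signs and the order of coordinates, its part at distance $\asymp1$ from the origin consists of cones of the same kind, with $\phi$ replaced by its Legendre transform. Stationary phase in $x$ \cite[Chapter VIII]{St}, followed by integration by parts in $s$, gives
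\[
\hat\sigma(\zeta)\ll|\zeta|^{-3/2}(1+\dist(\zeta,\mathcal C^*))^{-10}.
\]

Let $1\le J\le L$. Majorize the $O(1/(LJ))$-neighbourhood of $\mathcal C$ by the convolution of $\sigma$ with a nonnegative kernel whose Fourier transform is supported in $|\zeta|\ll LJ$. By Poisson summation, the number of points to be counted is
\[
\ll\frac{L^4}J\Big(1+\sum_{\zeta\in\Z^5,\ 0<|\zeta|\ll J}|\hat\sigma(L\zeta)|\Big).
\]
For $j\ge1$ and $1\le J'\ll J$, our assumption shows that $O(j^5J'^{\,3+\gamma})$ integer vectors with $|\zeta|\asymp J'$ lie within $j/J'$ of $\mathcal C^*$; here we use $O(j^5)$ translates. Summing over dyadic $j$ and $J'$, we find that the count is
\[
\ll L^4/J+L^{5/2}J^{1/2+\gamma}.
\]
The choice $J=L^{3/(3+2\gamma)}$ replaces $\gamma$ by $2\gamma/(3+2\gamma)\le2\gamma/3$. Finitely many iterations make $\gamma<\eps$.
\end{proof}

\begin{proposition}\label{diag}
In the setting of Theorem \ref{sieve}, $\sum_{N\sim Q}\|\mu_N*\psi_{Q^2}\|_2^2\ll Q^{1+\eps}$.
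\end{proposition}

\begin{proof}
Again let $w$ be supported in $U$. It suffices to show that there are $O(Q^{3+\eps})$ triples $(N,p,p')$ with $p,p'\in U\cap\Z^2/N$ and $F(p')-F(p)\ll Q^{-2}$.

Parametrize the level curve through $p$ as $h\mapsto p+h(1,\tilde\varphi(p,h))$, where $\tilde\varphi$ is smooth and $\tilde\varphi(p,0)=\varphi(p)$. With $p'=p+v/N$, the condition becomes
\[
v_2=v_1\tilde\varphi(p,v_1/N)+O(1/Q).
\]
The case $v_1=0$ gives $O(Q^3)$ triples. Otherwise take powers of two $L\asymp|v_1|$ and $Q_0\asymp Q$. The ratio $\epsilon=L/Q_0$ is small because $U$ is. The point $(N/Q_0,\,Np/Q_0,\,v/L)$ lies within $O(1/(QL))=O(L^{-2})$ of the cone defined by
\[
\phi(p,r)=r\,\tilde\varphi(p,\epsilon r),\qquad |r|\asymp1 .
\]
At $\epsilon=0$, the Hessian determinant of $\phi$ is $-r$ times the second expression in \eqref{curv}. So Lemma \ref{cone} applies uniformly for small $\epsilon$. Our points lie in $(\Z/Q_0)^3\times(\Z/L)^2$, which is a union of $(Q_0/L)^3$ translates of $\Z^5/L$. Hence there are $O(Q^3L^\eps)$ of them, and we sum over $L$.
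\end{proof}

\subsection{Sets of small area}

Now let $f$ be admissible and $F(x,y)=f(x)-f(y)$. The critical points of $F$ are non-degenerate, so $1/|\nabla F|$ is locally integrable. For a closed set $\Omega\subset D$, let $n_j$ be the number of pairs $(N,p)$ such that $N\sim Q$, the point $p\in\Omega\cap\Z^2/N$ is off the diagonal $x=y$, and $j\le Q^2F(p)<j+1$. Put $\mathcal E_F(\Omega)=\sum_jn_j^2$.

\begin{proposition}\label{small}
We have $\mathcal E_F(D)\ll Q^4$. Moreover, $\limsup_{Q\to\infty}Q^{-4}\mathcal E_F(\Omega)$ tends to zero with the area of $\Omega$.
\end{proposition}

\begin{proof}
By the Morse lemma, the set $\{j\le Q^2F<j+1\}\cap D$ meets $O(Q)$ squares of the grid of side $1/Q$. By Cauchy--Schwarz, $\mathcal E_F(\Omega)\ll Q\mathcal P$, where $\mathcal P$ counts the quadruples $(N,p,N',p')$ of the above kind with $|p-p'|\le2/Q$ and $|F(p)-F(p')|\le Q^{-2}$. It suffices to find $c>0$ such that for every $\eta\in(0,1)$,
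\begin{equation}\label{P}
\limsup_{Q\to\infty}Q^{-3}\mathcal P\ll\eta^c+C_\eta\int_\Omega\frac{dq}{|\nabla F(q)|}.
\end{equation}

\emph{Case 1: $p=p'$.} Let $n$ be the least common denominator of $p$. It divides $N$ and $N'$. The values $n\le\eta Q$ give $\ll\sum n^2(Q/n)^2\ll\eta Q^3$ quadruples. If $n>\eta Q$, each $(N,p)$ allows $O(1/\eta)$ values of $N'$. There are $O(Q^3(\operatorname{area}\Omega+o(1)))$ pairs $(N,p)$, so this case is consistent with \eqref{P}.

\emph{Case 2: $p\neq p'$.} Let $\ell$ be the line through $p$ and $p'$. Put $\mathbf x=N(1,p)$ and $\mathbf x'=N'(1,p')$, and write $\mathbf x\times\mathbf x'=i\mathbf n$ with $\mathbf n\in\Z^3$ primitive. Split into dyadic ranges $|\mathbf n|\asymp H$ and $|i|\asymp I$. Then $|p-p'|\asymp IH/Q^2$, so $IH\ll Q$. By the mean value theorem, the derivative $\partial_\ell F$ along $\ell$ is at most $C/(IH)$ in absolute value on the whole segment $[p,p']$, for a constant $C$.

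Parametrize $\ell$ by arc length on $[-2,2]$, starting from its point nearest to the origin. Let $m_\ell(s)$ be the length of the set where $|\partial_\ell F|\le s$. The integer points orthogonal to $\mathbf n$ form a plane lattice of covolume $\asymp H$. By Pick's formula, a convex set containing three non-collinear lattice points contains $O(\text{area}/H)$ lattice points. We use this twice, with the points $0,\mathbf x,\mathbf x'$. First, a component of length $m$ of the set $\{|\partial_\ell F|\le C/(IH)\}$ accounts for $O(Q^2m/H)$ vectors $\mathbf x$. Second, each $\mathbf x$ has $O(I)$ partners $\mathbf x'$. So the number of quadruples with given $\ell$ and $I$ is
\begin{equation}\label{line}
\ll \frac{IQ^2}H\,m_\ell\Big(\frac C{IH}\Big).
\end{equation}
The same argument applies if $m_\ell$ is measured only within distance $2/Q$ of $\Omega$.

For any bounded set $\Omega'$, with $O(1/H)$-neighbourhood $\Omega''$, the lines meeting $D$ satisfy
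\begin{equation}\label{croft}
\sum_{|\mathbf n|\asymp H}\operatorname{length}\{q\in\ell\cap\Omega':|\partial_\ell F(q)|\le C/H\}\ll H^2\int_{\Omega''}\frac{dq}{|\nabla F(q)|}.
\end{equation}
Indeed, moving $\mathbf n$ in a small ball of fixed radius moves $\ell$ and its direction by $O(1/H)$. So the sum is at most $O(H^3)$ times the corresponding integral over lines, with $\Omega'$ and $C$ enlarged. That integral is a measure of pairs (point, direction). At a point $q$, the allowed directions have measure $O(1/(H|\nabla F(q)|))$.

By \eqref{line} and \eqref{croft}, the range $H>\eta Q$ gives the second term of \eqref{P}. For $H\le\eta Q$ we claim that
\begin{equation}\label{remez}
m_\ell(C/(IH))\ll I^{-c}\,m_\ell(C/H)
\end{equation}
for some $c\in(0,1)$. Given this, the range contributes
\[
\ll\sum_{H\le\eta Q}\ \sum_{I\ll Q/H}I^{1-c}Q^2H\ll\eta^cQ^3 ,
\]
where both sums are dyadic, and \eqref{P} follows.

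It remains to prove \eqref{remez}, which is a sublevel estimate of the kind used in \cite{KM}. If $F$ is constant on a line, then comparing least periods shows that its slope is $\pm1$, and taking means shows that the constant is $0$. So the line is $y=\pm x+n$ with $n\in\Z$. Three such lines meet $D$, and they meet it only on the diagonal. Thus $\ell$ is not one of them, and its distance $\varrho$ from them in the space of lines is $\gg1/H$.

The functions $\partial_\ell F/\varrho$ form a bounded family of holomorphic functions near $[-2,2]$, and no limit of this family vanishes identically. Indeed, a limit along $\varrho\to0$ is a nonzero multiple of $((s_1+s_2x)f'(x))'$ with $(s_1,s_2)\ne0$. This is not identically zero, because $f'$ has zeros and is not the zero function. By compactness, each $|\partial_\ell F|$ is comparable on $[-2,2]$ to the modulus of a polynomial of bounded degree, and $\sup|\partial_\ell F|\asymp\varrho$. Choose $s_0\asymp1/H$ smaller than both this supremum and $C/H$. On each component of $\{|\partial_\ell F|\le s_0\}$ the maximum is exactly $s_0$. Remez's inequality on each component gives $m_\ell(s)\ll(s/s_0)^cm_\ell(s_0)$ for $s\le s_0$. This proves \eqref{remez} for large $I$, and for bounded $I$ it is trivial.
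\end{proof}

\section{Pair correlation of the eigenvalues}

\begin{lemma}\label{generic}
If $f$ is admissible, the points that are not regular for $F=f(x)-f(y)$ form a closed set of area zero.
\end{lemma}

\begin{proof}
The level curves are curved where $f''(x)f'(y)^2-f''(y)f'(x)^2\neq0$. This holds if $f'(x)=0$ and $f'(y)\ne0$, hence almost everywhere by analyticity. The isoclines are the level curves of $L(x)-L(y)$, where $L=\log|f'|$. They are curved where $L''(x)L'(y)^2-L''(y)L'(x)^2\neq0$. If this meromorphic function vanished identically, then $1/L'=f'/f''$ would be linear. It is periodic and has a zero, so it would vanish identically, which is absurd.
\end{proof}

Fix admissible $f$ and $g$, and let $\rho=\mathcal N'$, so that $\int\rho=\frac14$. The function $f(x)+g(y)$ is a Morse function on $\R^2/\Z^2$. Hence $\rho$ is continuous away from the finitely many critical values, and it is bounded below by a positive constant on the range of $f(x)+g(y)$. By stationary phase its Fourier transform is $O(1/|t|)$, so $\rho\in L^2$.

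We say that $X_{M,N}\to X$ \emph{in mean} if $Q^{-2}\sum_{M,N\sim Q}|X_{M,N}-X|\to0$.

\begin{proposition}\label{folded}
For a continuous function $h$ and a bounded interval $J$,
\[
\frac{Q^2}{(MN)^2}\sum_{a\ne a'}h(\lambda(a))\,\mathbf 1_J\big(Q^2(\lambda(a)-\lambda(a'))\big)\longrightarrow|J|\int h\rho^2\quad\text{in mean}.
\]
\end{proposition}

\begin{proof}
By linearity and approximation from above and below, we may take $h$ to be a polynomial and replace $\mathbf 1_J$ by a convolution $\psi$ of two bumps. Put $p=(a_1,a_1')/M$ and $q=(a_2,a_2')/N$. Then
\[
\lambda(a)-\lambda(a')=F_1(p)-F_2(q),\qquad F_1=f(x)-f(y),\quad F_2=g(y)-g(x).
\]
The weight $h(\lambda(a))$ is a finite sum of smooth products $h_1(p_1)h_2(q_1)$, and we treat each product separately. A set of $o(Q^4)$ quadruples $(M,p,N,q)$ does not affect convergence in mean.

If $p$ is on the diagonal, then $q$ is not, and $F_2(q)\ll Q^{-2}$. There are $O(Q^2)$ choices of $(M,p)$. Proposition \ref{small}, with $\Omega$ an arbitrarily thin neighbourhood of $\{F_2=0\}$, shows that there are $o(Q^2)$ choices of $(N,q)$. So we may discard these terms, and likewise those with $q$ on the diagonal.

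By Lemma \ref{generic} we can choose smooth cutoffs $0\le w_i\le1$ in the interior of $D$, supported off the diagonal on regular points of $F_i$, and equal to $1$ outside closed sets $\Omega_i$ of arbitrarily small area. By Cauchy--Schwarz, the number of remaining quadruples with $p\in\Omega_1$ or $q\in\Omega_2$ is
\[
\ll\mathcal E_{F_1}(\Omega_1)^{1/2}\mathcal E_{F_2}(D)^{1/2}+\mathcal E_{F_1}(D)^{1/2}\mathcal E_{F_2}(\Omega_2)^{1/2}.
\]
By Proposition \ref{small} this is an arbitrarily small multiple of $Q^4$. So we may insert the factor $w_1(p)w_2(q)$.

Let $\mu_M,\mu$ and $\mu'_N,\mu'$ be the measures of Section 3 for $(F_1,w_1h_1)$ and $(F_2,w_2h_2)$. Our normalized sum is now
\[
\int(\mu_M*\psi^{(1)}_{Q^2})\,(\mu'_N*\psi^{(2)}_{Q^2})\,dy ,
\]
with bumps satisfying $\int\psi^{(1)}\int\psi^{(2)}=\int\psi$. For each $M$, apply Theorem \ref{sieve} to the sum over $N$, choosing the $c_N$ to be suitable signs. By Proposition \ref{diag}, the mean error in replacing $\mu_N'$ by $\mu'$ is
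\[
\ll Q^{-1/1000}\cdot\frac1Q\sum_{M\sim Q}\|\mu_M*\psi^{(1)}_{Q^2}\|_2\ll Q^{-1/1000+\eps}.
\]
A second application of Theorem \ref{sieve} replaces $\mu_M$ by $\mu$. Thus the limit in mean is $\int\psi\int\mu\mu'$.

Finally let $w_1,w_2\to1$. The image of Lebesgue measure on $D$ under $F_i$ has an $L^2$ density, for the same reason as $\rho$. By dominated convergence, $\mu$ and $\mu'$ converge in $L^2$ to the densities without cutoffs. By Plancherel's theorem and Fubini's theorem, the sum of the limits of $\int\mu\mu'$ over the products $h_1h_2$ is $\int\widehat{h\rho}\,\overline{\hat\rho}=\int h\rho^2$.
\end{proof}

\begin{theorem}\label{main}
Let $f$ and $g$ be admissible. For every $A>1$ and every bounded interval $I$, we have $\mathcal R_{M,N}(I)\to|I|$ in mean. There is a set $\mathcal G\subset\mathbb N^2$ of density one along which $\mathcal R_{M,N}(I)\to|I|$ for all $I$.
\end{theorem}

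\begin{proof}
Since $\rho$ is bounded below, $z(a)-z(a')\in I$ implies $\lambda(a)-\lambda(a')\ll Q^{-2}$. By Proposition \ref{folded} and the integrability of $\rho^2$, the pairs with $\lambda(a)$ near a critical value make an arbitrarily small contribution.

Let $\eta>0$. Cover the remaining energies by a fine partition of unity, and split the ranges of $M$ and $N$ into boundedly many short intervals. On each piece, with energy cutoff $h$, the quantity $MN\rho/Q^2$ equals a constant $s$ up to a factor $1+O(\eta)$. There the condition $z(a)-z(a')\in I$ lies between two conditions $Q^2(\lambda(a)-\lambda(a'))\in J^\pm$, with $|J^\pm|=(|I|+O(\eta))/s$. By Proposition \ref{folded}, the piece contributes
\[
\frac{4MN}{Q^2}\,|J^\pm|\int h\rho^2=4\big(|I|+O(\eta)\big)\int h\rho
\]
to $\mathcal R_{M,N}(I)$, up to an error tending to zero in mean. As $\int\rho=\frac14$, the first assertion follows.

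The square $[X/A,X]^2$ contains all but a proportion $O(1/A)$ of the pairs in $[1,X]^2$. Hence, for fixed $I$ and $\eta$, the pairs with $|\mathcal R_{M,N}(I)-|I||>\eta$ have density zero. A diagonal argument gives one set $\mathcal G$ for all intervals with rational endpoints. Monotonicity in $I$ gives the other intervals.
\end{proof}

In particular, the eigenvalues of a typical discrete torus rarely coincide, yet they do not repel each other.

\begin{corollary}
Along $\mathcal G$, all but $o(MN)$ of the numbers \eqref{spec} occur only once. For each $\eta>0$, however, there are $\gg_\eta MN$ pairs with $0<\lambda(a)-\lambda(a')<\eta/(MN)$ once $M+N$ is large.
\end{corollary}

\begin{proof}
Take $I=\{0\}$, and then $I=[c\eta,2c\eta]$ with $c>0$ small, using the lower bound for $\rho$.
\end{proof}

\begin{corollary}
The adjacency eigenvalues of the $M\times N$ grid graph, rescaled to mean spacing one, have Poisson pair correlation along a set of pairs $(M,N)$ of density one.
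\end{corollary}

\begin{proof}
They are the numbers \eqref{spec} for $T_{2M+2,2N+2}$ with the extreme values of $a_1$ and $a_2$ omitted. An omitted pair has $p$ or $q$ on the boundary of $D$, and the proof of Proposition \ref{folded} shows that such pairs contribute zero in mean. Convergence in mean persists when both sides of the torus are restricted to be even.
\end{proof}

\section{Pair correlation of abelian Cayley graphs}

Let $\mathcal S_1$ and $\mathcal S_2$ be finite sets of positive integers, each with greatest common divisor $1$. Consider the Cayley graph of $\Z/M\Z\times\Z/N\Z$ with generators $(\pm s,0)$ for $s\in\mathcal S_1$ and $(0,\pm s)$ for $s\in\mathcal S_2$. Up to reflections, its eigenvalues are the numbers \eqref{spec} for the symbols
\[
f(x)=2\sum_{s\in\mathcal S_1}\cos2\pi sx,\qquad g(x)=2\sum_{s\in\mathcal S_2}\cos2\pi sx .
\]
Theorem \ref{main} applies as soon as $f'$ and $g'$ have only simple real zeros, and this is a finite check.

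\begin{example}
For $\mathcal S_1=\mathcal S_2=\{1,2\}$ we have $f'(x)=-4\pi\sin(2\pi x)(1+4\cos2\pi x)$, whose zeros are simple. So these $8$-regular graphs have Poisson pair correlation for almost all $(M,N)$.
\end{example}

Our argument needs $M$ and $N$ to vary independently. It does not decide the case of the square tori $T_{N,N}$ after their extra symmetry is removed, nor that of generating sets which mix the two coordinates. It also does not reach higher correlations, the gap distribution, or tori of dimension at least three. We expect Poisson statistics for the desymmetrized spectrum in these cases too, apart from explicit coincidences such as those at the eigenvalue $0$ studied in \cite{XZZ}.

\begin{thebibliography}{99}
\small
\bibitem{BT} M. V. Berry and M. Tabor, Level clustering in the regular spectrum, \emph{Proc. Roy. Soc. London Ser. A} 356 (1977).
\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular 2-tori, \emph{Ann. of Math.} 161 (2005).
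\bibitem{Ga} P. X. Gallagher, The large sieve, \emph{Mathematika} 14 (1967).
\bibitem{Hu} J.-J. Huang, The density of rational points near hypersurfaces, \emph{Duke Math. J.} 169 (2020).
\bibitem{KMW} W. Kim, J. Marklof and M. Welsh, Values of ternary quadratic forms at integers and the Berry--Tabor conjecture for 3-tori, arXiv:2601.03209.
\bibitem{KM} D. Kleinbock and G. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998).
\bibitem{LMW} E. Lindenstrauss, A. Mohammadi and Z. Wang, Quantitative equidistribution and the local statistics of the spectrum of a flat torus, arXiv:2305.18261.
\bibitem{Mj} P. Major, Poisson law for the number of lattice points in a random strip with finite area, \emph{Probab. Theory Related Fields} 92 (1992).
\bibitem{Ma} J. Marklof, Pair correlation densities of inhomogeneous quadratic forms, \emph{Ann. of Math.} 158 (2003).
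\bibitem{RS} O. Robert and P. Sargos, Three-dimensional exponential sums with monomials, \emph{J. Reine Angew. Math.} 591 (2006).
\bibitem{Sa} P. Sarnak, Values at integers of binary quadratic forms, in \emph{Harmonic Analysis and Number Theory}, CMS Conf. Proc. 21, 1997.
\bibitem{Si} Ya. G. Sinai, Poisson distribution in a geometric problem, \emph{Adv. Soviet Math.} 3 (1991).
\bibitem{Sm} A. Smith, Lattice points in thickened parabolas and rational points near hypersurfaces, arXiv:2512.00202.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{V} J. M. VanderKam, Values at integers of homogeneous polynomials, \emph{Duke Math. J.} 97 (1999).
\bibitem{XZZ} B. Xie, Y. Zhao and Y. Zhao, On the multiplicity of the eigenvalues of discrete tori, arXiv:2411.18874.
\bibitem{Ze} S. Zelditch, Level spacings for integrable quantum maps in genus zero, \emph{Comm. Math. Phys.} 196 (1998).
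\end{thebibliography}

\end{document}
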